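\documentclass[a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\vp}{\varphi}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\uI}{\underline{I}}
\newcommand{\uJ}{\underline{J}}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\rank}{rank}
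\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Ranks of supersingular abelian varieties via reciprocity]{On the
Mordell-Weil ranks of supersingular abelian varieties: a proof by global
reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime that does not ramify in a number field $F$, and let
$A/F$ be an abelian variety whose reduction above $p$ is good and
supersingular. Lei and Ponsinet proved that a non-vanishing condition on
Coleman maps bounds the Mordell-Weil rank of $A$ along the cyclotomic
$\Zp$-extension of $F$, provided that the signed Selmer groups are cotorsion.
We deduce their theorem directly from the reciprocity law for the Brauer
group. The proof uses no Selmer group, needs no cotorsion hypothesis and
applies to each layer of the tower separately.
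\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $p$ be an odd prime and $A$ an abelian variety of dimension $g$ over a
number field $F$. Write $F_n$ for the layer of degree $p^n$ in the cyclotomic
$\Zp$-extension $F_\infty/F$. Each group $A(F_n)$ has finite rank, and the
question is whether these ranks remain bounded.

For good ordinary reduction above $p$, Mazur~\cite{Mazur} showed with his
control theorem that they do if the $p$-primary Selmer group over $F_\infty$
is cotorsion. At supersingular primes this Selmer group is too large.
Kobayashi~\cite{Kobayashi} replaced it by plus and minus Selmer groups for
elliptic curves over $\Q$ with $a_p=0$, and B\"uy\"ukboduk and Lei~\cite{BL}
constructed Coleman maps and signed Selmer groups in any dimension. Rank
bounds in terms of algebraic $p$-adic $L$-functions are due to
Perrin-Riou~\cite{PR90}, Kim~\cite{Kim}, and Im and Kim~\cite{ImKim}.

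Suppose from now on that $p$ is unramified in $F$ and that $A$ has good
supersingular reduction at each prime above $p$. Let $T$ be the $p$-adic Tate
module of $A$, let $A^\vee$ be the dual abelian variety and put $d=g[F:\Q]$.
To a family $\bc=(c_1,\ldots,c_d)$ in $\varprojlim\coh^1(F_n,T)$, Lei and
Ponsinet~\cite{LP} attach the elements
\[
S_n(\bc)=\sum_{\uJ\in\II}H_{\uI_0,\uJ,n}\col_{T,\uJ}(\bc)
\]
of the Iwasawa algebra (see \S\ref{subsec:det}). Their main theorem
\cite[Theorem~3.4]{LP} says that $\rank A^\vee(F_n)$ is bounded if the signed
Selmer groups are cotorsion and, for $n\gg0$, the element $S_n(\bc)$ is
non-zero at a character of order $p^n$. They use the Poitou-Tate sequence to
break the dual Selmer group over $F_n$ into a local cokernel and a dual fine
Selmer group. The first piece is controlled by $S_n(\bc)$. For the second they
prove a control theorem and invoke the cotorsion hypothesis. Dion and
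Ray~\cite{DionRay} follow the same plan over $\Zp^2$-extensions, and the
related bounds of Lei and Lim~\cite{LeiLim} and of I\c{s}{\i}k and
Lei~\cite{IsikLei} also assume cotorsion. We know of no other proof of the
theorem.

The purpose of this note is to give a short proof, which yields a stronger
statement.

\begin{theo*}[Theorem~\ref{thm:main}]
Let $\bc$ be any family of $d$ classes as above and let $n\ge1$. If $S_n(\bc)$
is non-zero at one character of order $p^n$, then
\[
\rank A^\vee(F_n)=\rank A^\vee(F_{n-1}).
\]
In particular, if this condition holds for $n\gg0$, then
$\rank A^\vee(F_n)=O(1)$.
\end{theo*}

The element $S_n(\bc)$ is the determinant of a $d\times d$ matrix $N_n$. The
reciprocity law shows that, for a character $\theta$ of order $p^n$, the
$\theta$-resolvent of the logarithm of any global point is a linear relation
among the rows of $N_n(\theta)$. If the determinant is non-zero, it follows
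that a point of trace zero to $F_{n-1}$ has logarithm zero, so it is torsion.
We need neither the Poitou-Tate sequence, nor a control theorem, nor the
structure theory of Iwasawa modules. Apart from the reciprocity law, we quote
only the definition of the Coleman maps and the basic formulas
\eqref{eq:adjoint} and \eqref{eq:interp} for the dual exponential map. This
local input underlies \cite{LP} as well.

Annihilating rational points by pairing them with global classes is a
well-known method going back to Kolyvagin; see Bertolini and
Darmon~\cite[\S7]{BD}. The version closest to ours, with classes that are
singular at $p$, is that of Darmon and Rotger~\cite[\S6]{DR}. Writing the
local pairing as a product of two resolvents is a device of
Kurihara~\cite{Kurihara}, also used in \cite[\S8]{Kobayashi}. Our contribution
is the observation that these two ideas suffice for the theorem of Lei and
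Ponsinet.

\section{Dual exponentials and Coleman maps}

This section fixes the notation and states the local results that we quote.

\subsection{The cyclotomic tower and its characters}\label{subsec:tower}
For $n\ge0$, put $K_n=F(\mu_{p^{n+1}})$, $G_n=\gal(K_n/F)$ and
$k_n=\Qp(\mu_{p^{n+1}})\subset\Qpbar$. The letter $v$ always denotes a prime
of $F$ above $p$. As $F_v/\Qp$ is unramified, $v$ is totally ramified in
$K_n$. Hence $K_{n,v}=k_n\otimes_{\Qp}F_v$, and $G_n=\gal(k_n/\Qp)$ acts
through the first factor.

Write $\varprojlim G_n=\Delta\times\Gamma$, with $\Delta$ of order $p-1$ and
$\Gamma\simeq\Zp$, so that $F_n=K_n^\Delta$. Choose a topological generator
$\gamma$ of $\Gamma$ and put $X=\gamma-1$. Let $\Lambda=\Zp[\Delta][[X]]$, and
let $\HH\supset\Lambda$ be the ring of power series over $\Qp[\Delta]$ that
converge on the open unit disc.

For $n\ge1$, let $\Theta_n$ be the set of $\Qpbar^\times$-valued characters of
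$\Delta\times\Gamma$ of order $p^n$. These are the faithful characters of
$\gal(F_n/F)$, or equivalently the characters of conductor $p^{n+1}$ that are
trivial on $\Delta$. We evaluate an element of $\HH$ at $\theta\in\Theta_n$ by
sending $\Delta$ to $1$ and $X$ to $\theta(\gamma)-1$.

The \emph{resolvent} of $a\in k_n$ at a character $\chi$ of $G_n$ is
\[
r_\chi(a)=\sum_{\sigma\in G_n}\chi(\sigma)\,\sigma(a)\in\Qpbar.
\]
We apply $r_\chi$ to vectors entry by entry. For $a,b\in k_n$ and
$\sigma\in G_n$, expanding the sums gives
\begin{gather}
r_\chi(\sigma a)=\chi(\sigma)^{-1}r_\chi(a),\qquad
\sum_\chi r_\chi(a)=|G_n|\,a,\label{eq:fourier}\\
r_\chi(a)\,r_{\chi^{-1}}(b)
=\sum_{\sigma\in G_n}\chi(\sigma)\Tr_{k_n/\Qp}\bigl(\sigma(a)\,b\bigr).
\label{eq:product}
\end{gather}

\subsection{Logarithms and the local pairing}\label{subsec:local}
Put $d_v=g[F_v:\Qp]$, so that $d=\sum_v d_v$. Let $D_v$ be the Dieudonn\'e
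module of $T$ at $v$. As in \cite{BL,LP}, fix a $\Zp$-basis
$u_{v,1},\ldots,u_{v,2d_v}$ of $D_v$ whose first $d_v$ vectors are a basis of
$\Fil^0D_v$. The tangent space $t_v$ of $A^\vee$ over $F_v$ is dual to
$\Fil^0D_v[1/p]$ under the $F_v$-valued de Rham pairing $[\ ,\ ]$. Let
$u'_{v,1},\ldots,u'_{v,d_v}$ be the $\Qp$-basis of $t_v$ dual to
$u_{v,1},\ldots,u_{v,d_v}$ under $\Tr_{F_v/\Qp}[\ ,\ ]$.

We write the logarithm and the dual exponential map in these bases:
\begin{align*}
\log_v&:A^\vee(K_{n,v})\to k_n\otimes_{\Qp}t_v,&
\log_vP&=\sum_{i=1}^{d_v}x_{v,i}(P)\otimes u'_{v,i},\\
\exp_v^*&:\coh^1(K_{n,v},T)\to k_n\otimes_{\Zp}\Fil^0D_v,&
\exp_v^*z&=\sum_{i=1}^{d_v}y_{v,i}(z)\otimes u_{v,i}.
\end{align*}
The coordinates $x_{v,i}$ and $y_{v,i}$ are $G_n$-equivariant homomorphisms to
$k_n$. The kernel of $\log_v$ is finite, since $A^\vee(K_{n,v})$ is compact
and $\log_v$ is injective on an open subgroup.

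Let $\langle P,z\rangle_v\in\Zp$ be the local Tate pairing of the Kummer class
of $P$ with $z$. After inverting $p$, this Kummer class is the Bloch-Kato
exponential of $\log_vP$ \cite[Examples~3.10.1 and~3.11]{BK}, and $\exp^*_v$
is the transpose of that exponential \cite[Chapter~II, Theorem~1.4.1]{Kato}.
That is,
\begin{equation}\label{eq:adjoint}
\langle P,z\rangle_v=\Tr_{K_{n,v}/\Qp}[\log_vP,\exp_v^*z]
=\sum_{i=1}^{d_v}\Tr_{k_n/\Qp}\bigl(x_{v,i}(P)\,y_{v,i}(z)\bigr).
\end{equation}
(Other conventions introduce an overall sign, which plays no role below.)

\subsection{Coleman maps and their values}
Let $\mathbf{u}_v$ be the row $(u_{v,1},\ldots,u_{v,2d_v})$. The Frobenius of
$D_v[1/p]$ is given by $\vp(\mathbf{u}_v)=\mathbf{u}_vC_{\vp,v}$, where, in
blocks of size $d_v$,
\[
C_{\vp,v}=C_v\begin{pmatrix}1&0\\0&p^{-1}\end{pmatrix}
\quad\text{with }C_v\in\GL_{2d_v}(\Zp).
\]
With $\Phi_{p^n}$ the cyclotomic polynomial, put
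\[
C_{v,n}=\begin{pmatrix}1&0\\0&\Phi_{p^n}(1+X)\end{pmatrix}C_v^{-1},
\qquad H_{v,n}=C_{v,n}\cdots C_{v,1}\qquad(n\ge1).
\]
The matrices $C_{\vp,v}^{n+1}H_{v,n}$ converge to a matrix $M_v$ over $\HH$
\cite[Proposition~2.5]{BL}.

Let $z=(z_m)\in\varprojlim\coh^1(K_{m,v},T)$, and let
$\LL_v(z)\in\HH\otimes_{\Zp}D_v$ be its image under Perrin-Riou's big
logarithm~\cite{PR94}. The interpolation formula \cite[Lemma~2.8]{BL} states
that, for $\theta\in\Theta_n$,
\begin{equation}\label{eq:interp}
\LL_v(z)(\theta)=\alpha_\theta\sum_{i=1}^{d_v}
r_{\theta^{-1}}\bigl(y_{v,i}(z_n)\bigr)\otimes\vp^{n+1}(u_{v,i})
\quad\text{in }\Qpbar\otimes_{\Zp}D_v,
\end{equation}
where $\alpha_\theta$ is $p^{n+1}$ divided by the Gauss sum of $\theta^{-1}$.
The Coleman maps are defined \cite[Theorem~2.13]{BL} as the entries of the
unique column vector $\col_v(z)\in\Lambda^{2d_v}$ such that
\begin{equation}\label{eq:col}
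\LL_v(z)=\mathbf{u}_v\,M_v\col_v(z).
\end{equation}

The next computation also occurs in the proofs of
\cite[Proposition~2.5]{BL} and \cite[Proposition~1.3]{LP}.

\begin{lemm}\label{lem:value}
For $\theta\in\Theta_n$ and $i\le d_v$, the $i$-th entry of
$\bigl(H_{v,n}\col_v(z)\bigr)(\theta)$ is
$\alpha_\theta\,r_{\theta^{-1}}\bigl(y_{v,i}(z_n)\bigr)$.
\end{lemm}
\begin{proof}
For $m>n$ we have $\Phi_{p^m}(\theta(\gamma))=p$, so
$C_{v,m}(\theta)=C_{\vp,v}^{-1}$. Hence
$M_v(\theta)=C_{\vp,v}^{n+1}H_{v,n}(\theta)$, and \eqref{eq:col} gives
\[
\LL_v(z)(\theta)=\vp^{n+1}(\mathbf{u}_v)\cdot
\bigl(H_{v,n}\col_v(z)\bigr)(\theta).
\]
Compare this with \eqref{eq:interp} in the basis $\vp^{n+1}(\mathbf{u}_v)$.
\end{proof}

\section{Global classes}

We now write $S_n(\bc)$ as a determinant and show that global points give
relations among the rows of the matrix.

\subsection{The Coleman determinant}\label{subsec:det}
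Fix any family $\bc=(c_1,\ldots,c_d)$ in $\varprojlim\coh^1(F_n,T)$, the limit
being taken under corestriction. Let $c_{j,n}\in\coh^1(K_n,T)$ be the
restriction of the $n$-th component of $c_j$. These classes are again
compatible under corestriction, because $K_{n+1}=K_n\otimes_{F_n}F_{n+1}$.
Localizing at $v$, we obtain $\col_v(c_j)\in\Lambda^{2d_v}$.

Order the $2d$ pairs $(v,i)$ with $1\le i\le2d_v$ lexicographically. Let $\II$
be the set of $d$-element sets of such pairs, and let $\uI_0\in\II$ consist of
the pairs with $i\le d_v$. Let $H_n$ be the block diagonal $2d\times2d$ matrix
with blocks $H_{v,n}$, and let $\col(\bc)$ be the $2d\times d$ matrix whose
$j$-th column is $(\col_v(c_j))_v$. For $\uJ\in\II$, write $H_{\uI_0,\uJ,n}$
for the minor of $H_n$ with rows $\uI_0$ and columns $\uJ$, and
$\col_{T,\uJ}(\bc)$ for the minor of $\col(\bc)$ with rows $\uJ$. This is the
notation of \cite{LP}.

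Define $N_n$ to be the $d\times d$ matrix formed by the rows of
$H_n\col(\bc)$ indexed by $\uI_0$. By the Cauchy-Binet formula,
\begin{equation}\label{eq:CB}
\det N_n=\sum_{\uJ\in\II}H_{\uI_0,\uJ,n}\col_{T,\uJ}(\bc)=S_n(\bc)\in\Lambda.
\end{equation}

\subsection{The reciprocity law}
For $P\in A^\vee(K_n)$, let $x(P)\in k_n^d$ be the row vector
$(x_{v,i}(P))_{(v,i)\in\uI_0}$.

\begin{prop}\label{prop:relation}
For all $P\in A^\vee(K_n)$ and $\theta\in\Theta_n$, we have
\[
r_\theta\bigl(x(P)\bigr)\cdot N_n(\theta)=0.
\]
\end{prop}
\begin{proof}
We first recall why
\begin{equation}\label{eq:recip}
\sum_{v\mid p}\langle Q,c\rangle_v=0
\qquad\text{for all }Q\in A^\vee(K_n)\text{ and }c\in\coh^1(K_n,T).
\end{equation}
At a finite place $w$ of residue characteristic $\ell\ne p$, the group
$A^\vee(K_{n,w})$ has a pro-$\ell$ subgroup of finite index. The local Kummer
class of $Q$ is therefore torsion, and its $\Zp$-valued pairing with $c$ is
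zero. The infinite places of $K_n$ are complex and contribute nothing. For
each $m$, the cup product modulo $p^m$ of the Kummer class of $Q$ with $c$
lies in $\coh^2(K_n,\mu_{p^m})=\mathrm{Br}(K_n)[p^m]$. The local invariants of
a Brauer class add up to zero \cite[Theorem~8.1.17]{NSW}. Thus the sum in
\eqref{eq:recip} is divisible by every $p^m$, so it is zero.

By Lemma~\ref{lem:value}, then \eqref{eq:product} and \eqref{eq:adjoint}, the
$j$-th entry of $r_\theta(x(P))\cdot N_n(\theta)$ is
\[
\alpha_\theta\sum_{(v,i)\in\uI_0}r_\theta\bigl(x_{v,i}(P)\bigr)\,
r_{\theta^{-1}}\bigl(y_{v,i}(c_{j,n})\bigr)
=\alpha_\theta\sum_{\sigma\in G_n}\theta(\sigma)
\sum_{v\mid p}\langle\sigma P,c_{j,n}\rangle_v.
\]
Each inner sum on the right vanishes by \eqref{eq:recip}.
\end{proof}

\section{Growth of ranks}

\subsection{Bounding Mordell-Weil ranks one layer at a time}

\begin{theo}\label{thm:main}
Let $\bc$ be as in \S\ref{subsec:det} and let $n\ge1$. Suppose that
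\begin{equation}\label{eq:key}
\sum_{\uJ\in\II}\bigl(H_{\uI_0,\uJ,n}\col_{T,\uJ}(\bc)\bigr)(\theta)\ne0
\quad\text{for some }\theta\in\Theta_n.
\end{equation}
Then $\rank A^\vee(F_n)=\rank A^\vee(F_{n-1})$. Consequently, if
\eqref{eq:key} holds for every $n>n_0$, then
$\rank A^\vee(F_n)\le\rank A^\vee(F_{n_0})$ for all $n$, and so
\[
\rank A^\vee(F_n)=O(1).
\]
\end{theo}
\begin{proof}
The characters in $\Theta_n$ are conjugate over $\Qp$, and $\det N_n$ has
coefficients in $\Zp$. By \eqref{eq:CB} and \eqref{eq:key}, the matrix
$N_n(\chi)$ is therefore invertible for \emph{every} $\chi\in\Theta_n$.

Let $P$ lie in the kernel of the trace
$\Tr:A^\vee(F_n)\to A^\vee(F_{n-1})$. We claim that $r_\chi(x(P))=0$ for each
character $\chi$ of $G_n$. There are three cases.
\begin{enumerate}
\item If $\chi$ is non-trivial on $\Delta$, the claim follows from the first
formula in \eqref{eq:fourier}, as $\Delta$ fixes $P$.
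\item If $\chi$ factors through $\gal(F_{n-1}/F)$, the same formula gives
$p\,r_\chi(x(P))=r_\chi(x(\Tr P))=0$.
\item Otherwise $\chi\in\Theta_n$, and the claim follows from
Proposition~\ref{prop:relation}, since $N_n(\chi)$ is invertible.
\end{enumerate}
Summing over $\chi$, we get $x(P)=0$ by \eqref{eq:fourier}. So $P$ lies in the
finite group $\ker\log_v$, for any $v\mid p$. Hence $\Tr$ has finite kernel
and $\rank A^\vee(F_n)\le\rank A^\vee(F_{n-1})$. The reverse inequality is
clear. The last assertion follows by induction, the rank of $A^\vee(F_{n_0})$
being finite by the Mordell-Weil theorem.
\end{proof}

\begin{rema}
In \cite[Theorem~3.4]{LP}, the signed Selmer groups are assumed cotorsion, and
the $c_j$ are classes unramified outside a finite set $\Sigma$ that generate a
submodule of full rank in $\varprojlim\coh^1(F_\Sigma/F_n,T)$. That theorem is
thus a special case of Theorem~\ref{thm:main}. Since $A$ and $A^\vee$ are
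isogenous over $F$, the conclusions hold for $A$ too.
\end{rema}

\begin{rema}
The $\Qp$-linear extension of $x$ to $A^\vee(F_n)\otimes\Qp$ may have a
kernel, which is accounted for in \cite{LP} by the fine Selmer group. We never
meet this kernel, because we treat all of $\Theta_n$ at once and so work with
actual points. For the same reason our argument gives no information on
Tate-Shafarevich groups. The proof in \cite{LP} bounds their $\Zp$-coranks
along the way, although this is not part of the statement of the theorem.
\end{rema}

\subsection{A special case}
Because Theorem~\ref{thm:main} concerns a single layer, it can tell us where
the rank stops growing. We illustrate this in the block anti-diagonal case of
\cite[\S3.2.1]{LP}, using the same matrix computation. Let $\uI_1\in\II$ be
the complement of $\uI_0$. For $e\in\{0,1\}$, let $f_e\in\Zp[[X]]$ be the
image of $\col_{T,\uI_e}(\bc)$ under the map sending $\Delta$ to $1$.

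\begin{coro}
Suppose that the two diagonal blocks of each $C_v$ are zero. Let $n\ge1$ and
$e\in\{0,1\}$ have the same parity. If $f_e\ne0$ and its $\lambda$-invariant
is less than $p^{n-1}(p-1)$, then $\rank A^\vee(F_n)=\rank A^\vee(F_{n-1})$.
\end{coro}
\begin{proof}
Let $\pi_n$ be the product of the $\Phi_{p^m}(1+X)$ with $1\le m<n$ and $n-m$
odd. Multiplying out $C_{v,n}\cdots C_{v,1}$ from the left shows that the
upper half of $H_{v,n}$ is $(\pi_nU\mid0)$ for $n$ even and $(0\mid\pi_nU)$
for $n$ odd, with $U\in\GL_{d_v}(\Zp)$. So $S_n(\bc)$ is a unit times
$\pi_n^d\col_{T,\uI_e}(\bc)$. The polynomial $\pi_n$ has no zero on
$\Theta_n$. By the Weierstrass preparation theorem, $f_e$ has fewer than
$p^{n-1}(p-1)=|\Theta_n|$ zeros in the open unit disc. Hence \eqref{eq:key}
holds.
\end{proof}

\end{document}
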